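\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RCD}{RCD}

\title[RCD spaces of essential dimension two]{A Short Proof that RCD Spaces of Essential Dimension Two are Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bru\`e and Deng that an $\RCD(K,N)$ space of essential dimension two is a topological surface, possibly with boundary. A count modulo $2$ of crossings between geodesics shows that small balls contain no Kuratowski graph, and classical plane topology then provides interior and boundary charts at the same time.
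\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gromov--Hausdorff limits of manifolds with Ricci curvature bounded below have Euclidean tangent cones almost everywhere \cite{CC97}. The dimension of these cones is almost everywhere the same \cite{CN12}, and is called the \emph{essential dimension}. Both facts extend to $\RCD(K,N)$ spaces \cite{MN19,BS20}.

\medskip
Naber asked whether a collapsed limit must be a topological manifold on an open set of full measure \cite[Open Problem~3.4]{N20}. In essential dimension one the whole space is a manifold, possibly with boundary \cite{KL16}, while from dimension three on there are counterexamples \cite{HNW25,Z24}. Bru\`e and Deng recently settled the remaining case.

\begin{Thm}[Manifold structure \cite{BD26}]\label{thm:main}
Let $K\in\R$ and $N<\infty$. Every $\RCD(K,N)$ space $(X,\dd,\mm)$ of essential dimension $2$ is a two-dimensional topological manifold, whose boundary may be nonempty.
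\end{Thm}

The purpose of this paper is to give a much shorter proof of Theorem~\ref{thm:main}. No result of \cite{BD26} is used.

\subsection{Related results}

Noncollapsed $\RCD(K,2)$ spaces are Alexandrov spaces \cite{LS23}, and therefore surfaces. Collapsed spaces can be far less regular: Pan and Wei \cite{PW22} found a Ricci limit space of essential dimension two which is a half-plane whose boundary has Hausdorff dimension greater than two.

\medskip
For Ricci limit spaces, Chen \cite[Proposition~3.1]{C24} showed that a geodesic made of $2$-regular points is met by short geodesics that cross it in a Euclidean approximation. Bru\`e and Deng prove the stronger fact that such a geodesic cuts small balls in two. They extend it to arbitrary corners and to polygonal loops, sort the points of $X$ into interior and extremal ones, and parametrize the extremal set through a cut locus. They then build charts from finer and finer polygonal grids. As far as we know, theirs is the only earlier proof of Theorem~\ref{thm:main}.

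\subsection{Strategy of proof and new ideas}

The main change is to prove first that $X$ is \emph{locally planar}. By a theorem of Claytor \cite{C34}, this amounts to excluding the graphs $K_5$ and $K_{3,3}$ from small balls. Disjoint edges of an embedded graph stay disjoint under small perturbations, so we may move the graph until it consists of generic geodesics in the regular set. For this reason we never study the geometry at a singular point, and we do not need to know in advance where the boundary is. There are four steps.

\smallskip
\begin{itemize}
\item[(i)] \textit{Sides.} A generic geodesic has two sides, and two such geodesics cannot touch without crossing (Section~\ref{sec:sides}).
\item[(ii)] \textit{Parity.} The sides of a generic triangle define a double cover of $X$. Hence two small generic triangles meet in an even number of points (Section~\ref{sec:triangles}).
\item[(iii)] \textit{Kuratowski graphs.} By (ii), all small drawings of $K_5$, and likewise of $K_{3,3}$, have the same number of crossings modulo $2$. A Euclidean tangent cone provides a drawing with one crossing, so there is no embedding (Section~\ref{sec:graphs}).
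\item[(iv)] \textit{Charts.} A small closed ball therefore embeds in $S^2$. Since small loops contract and there are no local cut points, near its center it is a disk or a half-disk (Section~\ref{sec:manifold}).
\end{itemize}

\smallskip
The statements in (i) are versions of results in \cite[Section~4]{BD26}. We also owe to that paper the ideas of matching approximate half-disks across scales, of describing a corner by intersecting two sides, and of using Wang's theorem \cite{W24} to pass from local to global separation. Our proofs are different. In particular, the crossing property is deduced from non-branching, whereas \cite{BD26} obtains it from estimates inside the proof of \cite[Theorem~5.10]{D25}. The splitting theorem and the classification in dimension one are not invoked.

The invariant in (iii) is the classical one of van Kampen and Hanani \cite{vK33,H34}; see also \cite{T70}. The idea that Jordan-type separation excludes Kuratowski graphs from an abstract space appears in \cite{T90}. Claytor's theorem takes the place of the grid construction. It concerns planarity only: its hypotheses hold, for example, for the Sierpi\'nski carpet.

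\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,\dd,\mm)$ is as in Theorem~\ref{thm:main} and, as usual, $\mm$ has full support. Thus $X$ is a proper geodesic space and $\mm$ is locally doubling \cite{S06}. Let $\mathcal R_2$ be the set of points at which every measured tangent cone is $\R^2$ with a multiple of Lebesgue measure. Essential dimension $2$ means that $\mm(X\setminus\mathcal R_2)=0$.

Geodesics are minimizing, have unit speed, are defined on nondegenerate compact intervals, and are identified with their images. We write $\Z_2=\Z/2\Z$.

\subsection{RCD space preliminaries}

The following are Theorems~1.3, 1.1 and 6.5 of \cite{D25}. The last two extend results of \cite{CN12}.

\begin{Thm}[Deng]\label{thm:deng}
The space $X$ has the following properties.
\begin{itemize}
\item[(i)] Two geodesics $[0,\ell]\to X$ that agree on $[0,t]$ for some $t>0$ are equal.
\item[(ii)] Let $\gamma$ be a geodesic and $J$ a compact interval in the interior of its domain. There are $C,\alpha,r_0>0$ such that, for $t,t'\in J$ and $0<r<r_0$, the pointed Gromov--Hausdorff distance between $B_r(\gamma(t))$ and $B_r(\gamma(t'))$ is at most $Cr|t-t'|^\alpha$.
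\item[(iii)] For $\mm\times\mm$-almost every $(x,y)$, some geodesic from $x$ to $y$ lies in $\mathcal R_2$.
\end{itemize}
\end{Thm}

\begin{Thm}[Wang \cite{W24}]\label{thm:wang}
Given $p\in X$ and $R>0$, there is $r\in(0,R)$ such that every loop in $B_r(p)$ is contractible in $B_R(p)$.
\end{Thm}

We also use the measure contraction property \cite{S06,O07}. For $t\in(0,1)$, let $Z_t(x,A)$ be the set of points $z$ with $\dd(x,z)=t\,\dd(x,y)$ and $\dd(z,y)=(1-t)\,\dd(x,y)$ for some $y\in A$. Then, for compact $A\subset B_R(x)$,
\begin{equation}\label{eq:mcp}
\mm(Z_t(x,A))\ge\kappa(t)\,\mm(A),
\end{equation}
where the function $\kappa$ depends only on $K,N,R$, and $\kappa(t)\to1$ as $t\to1$.

\subsection{Topological preliminaries}

A \emph{Peano continuum} is a compact, connected, locally connected metric space with more than one point. A \emph{cut point} is a point whose complement is disconnected.

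\begin{Thm}[Claytor \cite{C34}; see also \cite{T04}]\label{thm:claytor}
A Peano continuum without cut points embeds in $S^2$ if it has no subspace homeomorphic to $K_5$ or $K_{3,3}$.
\end{Thm}

\begin{Thm}[{\cite[\S61.II, Theorems~4 and~10]{K68}}]\label{thm:holes}
Let $P\subset S^2$ be a Peano continuum without cut points. Then the boundary of each component of $S^2\setminus P$ is a simple closed curve. For each $\eps>0$, only finitely many components have diameter greater than $\eps$.
\end{Thm}

Finally, we use the Schoenflies theorem: every simple closed curve in $S^2$ is taken to a great circle by some homeomorphism of $S^2$.

\subsection{Generic geodesics}

We begin with two standard lemmas.

\begin{Lem}\label{lem:overlap}
Let $\gamma:I\to X$ and $\sigma:J\to X$ be geodesics with two common points, at least one of them interior to $\gamma$. Parametrize $\sigma$ so that these points have the same parameters on both. Then $\gamma=\sigma$ on $I\cap J$. In particular:
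\begin{itemize}
\item[(a)] a subsegment of the interior of $\gamma$ is the only geodesic between its endpoints;
\item[(b)] a geodesic that is not contained in $\gamma$, and contains neither endpoint of $\gamma$, meets $\gamma$ at most once.
\end{itemize}
\end{Lem}

\begin{proof}
Let $a<b$ be the two parameters. After reversing both curves if necessary, $a$ is interior to $I$. For small $\eps>0$, the curve $\gamma|_{[a-\eps,a]}$ followed by $\sigma|_{[a,b]}$ is a geodesic, so $\gamma=\sigma$ on $[a,b]$ by Theorem~\ref{thm:deng}(i). The same theorem extends this equality in both directions.
\end{proof}

\begin{Lem}\label{lem:nocut}
Every geodesic is $\mm$-null. If $W\subset X$ is open and connected, then $W\setminus\{z\}$ is connected for every $z$.
\end{Lem}

\begin{proof}
In a blow-up at a point of $\gamma\cap\mathcal R_2$, the geodesic $\gamma$ subconverges to a subset of a line, and the normalized measures converge to a multiple of Lebesgue measure. So this point is not a density point of $\gamma$. The Lebesgue density theorem gives $\mm(\gamma)=0$.

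Suppose that $W\setminus\{z\}=W_1\sqcup W_2$ with both sets open and nonempty. Both accumulate at $z$, since $W$ is connected. Take $x_j\in W_j$ close to $z$. A geodesic $\gamma$ from $x_1$ to $x_2$ stays in $W$, so it passes through $z$. Let $0<\dd(y,z)<\min_j\dd(x_j,z)$, and say $y\in W_1$. A geodesic from $x_2$ to $y$ also passes through $z$ and is shorter than $\gamma$, so $y\in\gamma$ by Lemma~\ref{lem:overlap}. Thus the null set $\gamma$ contains a ball, which is impossible.
\end{proof}

\begin{Def}[Good segments]
A \emph{good segment} is a set $e=\gamma([0,\ell])\subset\mathcal R_2$, where $\gamma:[-a,\ell+a]\to X$ is a geodesic and $a,\ell>0$. We fix one such $\gamma$ and call it the \emph{extension} of $e$. By Lemma~\ref{lem:overlap}(a), $e$ is determined by its endpoints $x,y$, and we write $e=[x,y]$.
\end{Def}

\begin{Pro}[General position]\label{pro:generic}
There is a dense set $D\subset X$ such that:
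\begin{itemize}
\item[(i)] any two distinct points of $D$ are joined by a good segment;
\item[(ii)] if two different segments with endpoints in $D$ have a common point $o$, then $o$ is an endpoint of both or is interior to both, and their extensions meet only at $o$.
\end{itemize}
\end{Pro}

\begin{proof}
We first check that almost every pair is joined by a good segment (cf.\ \cite{CN12}). Let $\mu=\mm\times\mm$. For compact $C\subset X\times X$ and $t\in(0,1)$, consider the compact sets
\begin{align*}
C_t'&=\{(x,z): z\in Z_t(x,\{y\})\text{ for some }(x,y)\in C\},\\
C_t''&=\{(w,z): w\in Z_t(z,\{x\})\text{ for some }(x,z)\in C_t'\}.
\end{align*}
By \eqref{eq:mcp} and Fubini's theorem, $\mu(C_t'')\ge\kappa(t)^2\mu(C)$. As $t\to1$, the set $C_t''$ lies in arbitrarily small neighborhoods of $C$. Hence $\mu(C\setminus C_t'')\to0$. Each pair in $C_t''$ off the diagonal, which is null, consists of two interior points of one geodesic. The claim now follows from Theorem~\ref{thm:deng}(iii) and Lemma~\ref{lem:overlap}(a).

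Call a triple $(x,y,z)$ \emph{aligned} if some geodesic contains initial pieces both of a geodesic from $x$ to $y$ and of a geodesic from $x$ to $z$. Requiring pieces of length $1/k$ gives a closed condition, so the aligned triples form a Borel set. If $[x,y]$ is good and $(x,y,z)$ is aligned, then by Lemma~\ref{lem:overlap} a geodesic from $x$ to $z$ starts along the extension of $[x,y]$, in one of two directions. The geodesics starting in a given direction are nested, so these points $z$ lie in a countable union of geodesics. By Lemma~\ref{lem:nocut} and Fubini's theorem, almost no triple is aligned.

Let $D$ consist of a sequence of independent random points, with a common law equivalent to $\mm$. Almost surely $D$ is dense, satisfies (i), and contains no aligned triple of distinct points. In particular no point of $D$ is interior to a segment with endpoints in $D$, which gives the first assertion of (ii). If the two extensions had a second common point, they would coincide near $o$, by Lemma~\ref{lem:overlap}. When $o$ is a common endpoint, this gives an aligned triple. When $o$ is interior, the two segments overlap until one of them ends, so an endpoint of one is interior to the other. Both cases have been excluded.
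\end{proof}

\section{Sides of geodesics}\label{sec:sides}

In this section we construct the two sides of a good segment, and show that other good segments pass from one side to the other. Let $e=\gamma([0,\ell])$ be good, with extension $\gamma:[-a,\ell+a]\to X$.

Suppose that $r_i\downarrow0$ and $t_i\to t\in[0,\ell]$. Since $\gamma(t)\in\mathcal R_2$, Theorem~\ref{thm:deng}(ii) gives
\[
(X,r_i^{-1}\dd,\gamma(t_i))\longrightarrow(\R^2,0)
\]
in the pointed Gromov--Hausdorff sense. After passing to a subsequence and rotating, the curves $u\mapsto\gamma(t_i+r_iu)$ converge to the line $u\mapsto(u,0)$, which we denote by $L$. We call such a convergent sequence a \emph{blow-up along $e$}. It is a blow-up \emph{at $o$} if $\gamma(t_i)=o$ for all $i$.

\begin{Thm}[Side function]\label{thm:side}
There are an open set $U\supset e$ and a locally constant function $s:U\setminus\gamma\to\Z_2$ with the following property. Suppose that $x_i\to x$ and $y_i\to y$ in a blow-up along $e$, where $x,y\notin L$. Then, for large $i$,
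\begin{equation}\label{eq:side}
s(x_i)=s(y_i)\quad\Longleftrightarrow\quad x\text{ and }y\text{ lie on the same side of }L.
\end{equation}
\end{Thm}

We fix such a \emph{side function} for every good segment, and allow ourselves to add a constant to it. By \eqref{eq:side}, it takes both values in every neighborhood of every point of $e$.

\begin{Thm}[Crossing]\label{thm:cross}
Let $e,e'$ be good segments whose extensions $\gamma,\sigma$ meet only at a point $o\in e\cap e'$, which may be an endpoint of either segment. Parametrize $\sigma$ so that $\sigma(0)=o$. Then the side function $s$ of $e$ satisfies $s(\sigma(t))\ne s(\sigma(-t))$ for all small $t>0$.
\end{Thm}

Both proofs use the $1$-Lipschitz functions
\[
\tau(x)=\dd(x,\gamma(-a))-a,\qquad\rho(x)=\dd(x,\gamma).
\]
Note that $\tau(\gamma(t))=t$. If $x_i\to x=(x^1,x^2)$ in a blow-up along $e$, then
\begin{equation}\label{eq:fold}
\frac{\tau(x_i)-t_i}{r_i}\to x^1,\qquad\frac{\rho(x_i)}{r_i}\to|x^2|.
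\end{equation}
The second limit is clear. For the first, any limit value $\lambda$ satisfies $|\lambda-u|\le|x-(u,0)|$ for all $u\in\R$, and letting $u\to\pm\infty$ gives $\lambda=x^1$.

\subsection{Proof of Theorem~\ref{thm:side}}

Put $\Phi=(\tau,\rho)$. For small $\delta>0$ and $w=(t,r)$ in the rectangle $T=(-\delta,\ell+\delta)\times(0,\delta)$, consider the open set
\[
F_w=\{x\in X:|\Phi(x)-w|<r/10\}.
\]
If $\gamma(t')$ is a point of $\gamma$ nearest to $x$, then $|\tau(x)-t'|\le\rho(x)$. Hence every $x\in F_w$ satisfies $\dd(x,\gamma(t))\le2\rho(x)+|\tau(x)-t|<3r$.

We claim that, if $\delta$ is small enough, every $F_w$ is the union of two nonempty sets of diameter less than $r/2$, at distance greater than $r$ from each other. Otherwise there is a blow-up along $e$ in which this fails for every $w_i=(t_i,r_i)$. But by \eqref{eq:fold}, all limit points of the sets $F_{w_i}$ lie within $1/10$ of $(0,1)$ or $(0,-1)$, and both of these are limit points. This proves the claim. We call the two sets the \emph{halves} of $F_w$. They are open in $X$.

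Let $\widetilde T$ be the set of pairs $(w,H)$, where $H$ is a half of $F_w$. For $x\in X$, the set $T_x=\{w\in T:x\in F_w\}$ is open and convex. Taking the half that contains $x$ defines a section of $\widetilde T\to T$ over $T_x$. The sections defined by $x$ and $y$ agree at $w$ exactly when $\dd(x,y)-3r/4<0$. This quantity does not vanish on the convex set $T_x\cap T_y$, so the two sections agree everywhere on it or nowhere. The sections are therefore the sheets of a double cover $\widetilde T\to T$.

Since $T$ is simply connected, this cover is trivial. Label its two components by $\Z_2$. When $T_x\neq\emptyset$, let $s(x)$ be the label of the component containing the section defined by $x$. Then $s$ is constant on each half of each $F_w$, with different values on the two halves. In particular it is locally constant. Put
\[
U=\{-\delta<\tau<\ell+\delta,\ \rho<\delta\}.
\]
For $x\in U\setminus\gamma$ we have $\Phi(x)\in T_x$, so $s$ is defined on $U\setminus\gamma$.

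It remains to check \eqref{eq:side}. If $x,y$ lie on the same side of $L$, then geodesics from $x_i$ to $y_i$ converge to the straight segment from $x$ to $y$. For large $i$ they lie in $U\setminus\gamma$, and so $s(x_i)=s(y_i)$. On the other hand, sequences converging to $(0,1)$ and to $(0,-1)$ eventually lie in different halves of $F_{(t_i,r_i)}$. So the two sides receive different values. \qed

\subsection{Proof of Theorem~\ref{thm:cross}}

If $\sigma$ only touched $\gamma$, the region between them would be pinched at $o$. We will find a geodesic that is trapped in this region and yet avoids $o$.

Let $s'$ be the side function of $e'$, and subtract a constant from $\tau$ so that $\tau(o)=0$. Near $0$, the function $s\circ\sigma$ is constant for positive parameters and constant for negative ones. Suppose that the two constants agree, say both are $0$.

\medskip
\noindent{\bf Step 1.} \emph{The two side functions agree in the directions transverse to $\gamma$.}

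In any blow-up along $e$ at $o$, the geodesic $\sigma$ subconverges to a line through the origin. By \eqref{eq:side} and our assumption, this line is $L$. Thus \eqref{eq:side} holds for both $s$ and $s'$, with the same line $L$. Put
\[
\Sigma_r=\{x: r/3<\dd(x,o)<r,\ |\tau(x)|<\dd(x,o)/2\}.
\]
There is $\eps>0$ such that, for all $0<r\le\eps$:
\begin{itemize}
\item[(a)] $\tau(\sigma(r))\,\tau(\sigma(-r))<0$;
\item[(b)] $\Sigma_r$ is disjoint from $\gamma\cup\sigma$, and $s+s'$ is constant on $\Sigma_r$;
\item[(c)] $\Sigma_r\cap\Sigma_{r/2}\neq\emptyset$.
\end{itemize}
Indeed, it suffices to check these for $r=r_i$ and large $i$ in a blow-up as above, where \eqref{eq:fold} applies. For (a), the two points converge to $(1,0)$ and $(-1,0)$ in some order. For (b), all limit points of $\Sigma_{r_i}$ lie off $L$, and we use \eqref{eq:side} for $s$ and $s'$. For (c), take points converging to $(0,2/5)$.

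By (b) and (c), $s+s'$ is constant on $\bigcup_{k\ge0}\Sigma_{2^{-k}\eps}$. After adding a constant to $s'$, we obtain
\begin{equation}\label{eq:agree}
x\in B_\eps(o)\setminus\{o\},\quad\tau(x)=0\qquad\Longrightarrow\qquad x\notin\gamma\cup\sigma,\quad s(x)=s'(x).
\end{equation}

\noindent{\bf Step 2.} \emph{A geodesic along which they disagree.}

Shrink $\eps$ so that $B_\eps(o)$ contains no endpoint of $\gamma$ or $\sigma$, and lies in the open sets given by Theorem~\ref{thm:side} for $e$ and $e'$. Put $r=\eps/3$. Shrinking $\eps$ further and reversing $\sigma$ if necessary, we have $\sigma(r)\in e'$. So there are points $z\notin\gamma\cup\sigma$, arbitrarily close to $\sigma(r)$, with $s'(z)=1$. Let $c$ be a geodesic from such a point $z$ to $\sigma(-r)$. If $z$ is close enough to $\sigma(r)$, then $s(z)=0$ and $c\subset B_\eps(o)$. Moreover, by (a), $\tau$ has opposite signs at the two ends of $c$.

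By Lemma~\ref{lem:overlap}(b), $c$ meets each of $\gamma$ and $\sigma$ at most once. Thus it meets $\sigma$ only at its final point. In particular $c$ avoids $o$, and $s'=1$ on $c\setminus\sigma$. Also $s=0$ on $c\setminus\gamma$, since each component of this set contains an endpoint of $c$. A point of $c$ where $\tau$ vanishes now contradicts \eqref{eq:agree}. \qed

\section{Intersections of triangles}\label{sec:triangles}

In this section we prove the only Jordan-type statement that we need. Fix a set $D$ as in Proposition~\ref{pro:generic}. A \emph{triangle} is a loop $[x,y]\cup[y,z]\cup[z,x]$ with distinct vertices $x,y,z\in D$. By that proposition, triangles are simple loops. If two triangles have no common vertex, then they meet in finitely many points, each interior to exactly one edge of either triangle.

\begin{Thm}[Parity]\label{thm:parity}
Let $\Delta,\Delta'$ be triangles with no common vertex. If $\Delta'$ is contractible in $X$, then $\Delta\cap\Delta'$ has an even number of points.
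\end{Thm}

\begin{proof}
For each $x\in X$ we choose a small ball $N_x$ centered at $x$, which meets only those edges of $\Delta$ that contain $x$. We define a locally constant function $h_x:N_x\setminus\Delta\to\Z_2$ as follows. If $x\notin\Delta$, let $h_x=0$. If $x$ is interior to an edge, let $h_x$ be the side function of that edge.

Now let $x$ be the common vertex of edges $e,e'$, with extensions $\gamma,\sigma$ and side functions $s,s'$. We work inside $N_x$. Add constants so that $s=1$ on $e'\setminus\{x\}$ and $s'=1$ on $e\setminus\{x\}$. By Theorem~\ref{thm:cross}, $s=0$ on $\sigma\setminus e'$ and $s'=0$ on $\gamma\setminus e$. Hence the product $ss'$ vanishes near these two arcs, and extends by zero to a locally constant function $h_x$ on $N_x\setminus\Delta$. It equals $s$ near $e\setminus\{x\}$, and $s'$ near $e'\setminus\{x\}$.

The sum $h_x+h_y$ is constant near each point of $N_x\cap N_y$. This is clear off $\Delta$. Near an interior point of an edge, both terms equal the side function of that edge up to a constant. A vertex belongs to only one of the balls. Since $X\setminus\Delta$ is dense, the germs of $h_x$ and $h_x+1$ are distinct at every point of $N_x$. These germs therefore form a double cover of $X$, whose sheets over $N_x$ are given by $h_x$ and $h_x+1$.

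The contractible loop $\Delta'$ lifts to a closed loop in this cover. At a point of $\Delta'\setminus\Delta$ the lift is a constant germ, that is, an element of $\Z_2$. This element is locally constant along $\Delta'\setminus\Delta$. Near a point of $\Delta\cap\Delta'$ it is given by a side function, so it changes there by Theorem~\ref{thm:cross}. Since the lift closes up, the number of changes is even.
\end{proof}

\section{Kuratowski graphs}\label{sec:graphs}

In this section we rule out the obstructions in Claytor's theorem.

\begin{Thm}\label{thm:nograph}
Every $p\in X$ is the center of a ball that has no subspace homeomorphic to $K_5$ or $K_{3,3}$.
\end{Thm}

By Theorem~\ref{thm:wang}, we can choose $B=B_r(p)$ so that every loop in $B_{2r}(p)$ is contractible in $X$. Put $V=D\cap B$. Segments with endpoints in $V$ lie in $B_{2r}(p)$. For two such segments, let $e\cdot e'=1$ if they meet and have no common endpoint, and $e\cdot e'=0$ otherwise. Extend this product bilinearly to formal sums of segments with coefficients in $\Z_2$.

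A \emph{polygon} is a finite concatenation of segments with endpoints in $V$, which we regard as the sum of these segments. A closed polygon is a sum of triangles on its own vertices, as one sees by coning from one vertex. So Theorem~\ref{thm:parity} gives
\begin{equation}\label{eq:cycles}
\alpha\cdot\beta=0\quad\text{for closed polygons $\alpha,\beta$ with no common vertex.}
\end{equation}

Let $G$ be $K_5$ or $K_{3,3}$. Two edges of $G$ are \emph{independent} if they have no common endpoint.

\begin{Def}[Drawings]
A \emph{drawing} $f$ of $G$ assigns a point $f(v)\in V$ to each vertex $v$, and a polygon $f(uv)$ from $f(u)$ to $f(v)$ to each edge $uv$. We require that the polygons of independent edges have no common vertex. The drawing is \emph{straight} if the points $f(v)$ are distinct and each polygon is a single segment. Its \emph{van Kampen number} is
\[
\nu(f)=\sum f(uv)\cdot f(u'v')\in\Z_2,
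\]
where the sum is over unordered pairs of independent edges.
\end{Def}

\begin{Lem}\label{lem:model}
For every finite set $S\subset V$ there is a straight drawing $g$ of $G$, with vertices in $V\setminus S$, such that $\nu(g)=1$.
\end{Lem}

\begin{proof}
In $\R^2$ take
\[
v_1=(1,0),\quad v_2=(-3,0),\quad v_3=(0,1),\quad v_4=(0,-3).
\]
For $K_5$, add $v_5=(2,2)$. For $K_{3,3}$, add $v_5=(0,2)$ and $v_6=(2,0)$, and use the classes $\{v_1,v_4,v_5\}$ and $\{v_2,v_3,v_6\}$. Draw the edges as straight segments. In both cases the only independent edges that meet are $v_1v_2$ and $v_3v_4$, which cross at the origin.

Take a segment $e$ with endpoints in $V$ and extension $\gamma$, and blow up along $e$ at an interior point $\gamma(t)\in B$ of $e$. Let $c_i$ be the piece of $e$ between $x_1^i=\gamma(t+r_i)$ and $x_2^i=\gamma(t-3r_i)$. For $j\ge3$ choose $x_j^i\in V\setminus S$ converging to $v_j$. By \eqref{eq:side}, for large $i$ the segment $e_i=[x_3^i,x_4^i]$ meets $\gamma$ at a point $o_i$. These points converge to the origin, so $o_i$ is interior to both $c_i$ and $e_i$.

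By Proposition~\ref{pro:generic}(ii) and Theorem~\ref{thm:cross}, the side function of $e_i$ changes along $c_i$ at $o_i$. Hence every curve uniformly close enough to $c_i$ also meets $e_i$. Since $c_i$ is the only geodesic between its endpoints, this applies to all geodesics whose endpoints are close enough to those of $c_i$. We may therefore move $x_1^i$ and $x_2^i$ into $V\setminus S$, by less than $r_i/i$, so that $[x_1^i,x_2^i]$ still meets $e_i$.

Consider the straight drawing with vertices $x_j^i$. Every other pair of independent edges converges to a pair of disjoint segments, and so is disjoint for large $i$. This drawing has $\nu=1$.
\end{proof}

\begin{Lem}\label{lem:odd}
Every drawing $f$ of $G$ has $\nu(f)=1$.
\end{Lem}

\begin{proof}
Fix a vertex $v$ of $G$, and a point $x\in V$ that is not a vertex of any polygon of $f$. Define a drawing $f'$ by setting $f'(v)=x$ and $f'(uv)=[f(u),x]$ for the neighbors $u$ of $v$, and keeping the rest of $f$. We claim that $\nu(f')=\nu(f)$.

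The edges independent of $uv$ form a cycle $C_u$, of length three in $K_5$ and four in $K_{3,3}$. Each edge not containing $v$ lies in exactly two of these cycles, so $\sum_uf(C_u)=0$. Therefore
\begin{align*}
\nu(f)+\nu(f')&=\sum_u\bigl(f(uv)+f'(uv)\bigr)\cdot f(C_u)\\
&=\sum_u\bigl(f(uv)+f'(uv)+[f(v),x]\bigr)\cdot f(C_u).
\end{align*}
Each term of the last sum is a product of closed polygons with no common vertex, and vanishes by \eqref{eq:cycles}. This proves the claim.

Let $S$ be the set of vertices of the polygons of $f$, and let $g$ be given by Lemma~\ref{lem:model}. Moving the vertices $v$ of $G$ to the points $g(v)$, one at a time, turns $f$ into $g$. Hence $\nu(f)=\nu(g)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nograph}]
Suppose that $G$ is embedded in $B$. Choose $\eta>0$ so that independent edges are more than $10\eta$ apart. Subdivide the edges into arcs of diameter less than $\eta$. Move all subdivision points, including the vertices of $G$, by less than $\eta$ to distinct points of $V$, and join consecutive ones by segments. Each resulting polygon lies within $4\eta$ of the original edge, so the polygons of independent edges are disjoint. This is a drawing with $\nu=0$, contrary to Lemma~\ref{lem:odd}.
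\end{proof}

\section{Manifold structure}\label{sec:manifold}

In this section we embed small closed balls in $S^2$ and read off the charts. We first check the remaining hypotheses of Claytor's theorem.

\begin{Lem}\label{lem:ball}
Every closed ball $P=\overline B_r(p)$ in $X$ is a Peano continuum without cut points.
\end{Lem}

\begin{proof}
The set $P$ is compact and connected. For every $z\in P$, the set $B_r(p)\setminus\{z\}$ is connected by Lemma~\ref{lem:nocut}, and it is dense in $P\setminus\{z\}$. So $P$ has no cut points.

For local connectedness, it suffices to show that, for $x\in P$ and small $t>0$, the path component of $x$ in $P\cap B_{2t}(x)$ is a neighborhood of $x$ in $P$. This is clear unless $\dd(x,p)=r$. In that case, suppose that points $x_n\in P$ outside this component converge to $x$. Along a subsequence, geodesics $c_n$ from $x_n$ to $p$ converge to a geodesic $c$ from $x$ to $p$. The path-connected ball $B_t(c(t))$ lies in $P\cap B_{2t}(x)$, and contains $c_n(t)$ for large $n$. Together with $c_n([0,t])$ and $c([0,t])$, it joins $x_n$ to $x$ in $P\cap B_{2t}(x)$, a contradiction.
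\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $p\in X$. By Theorem~\ref{thm:nograph}, Lemma~\ref{lem:ball} and Theorem~\ref{thm:claytor}, a small closed ball $P$ centered at $p$ embeds in $S^2$. We identify $P$ with its image, and call the components of $S^2\setminus P$ \emph{holes}. By Theorem~\ref{thm:holes}, each hole is a Jordan domain with boundary in $P$.

Let $q\in S^2\setminus\{p\}$, and identify $S^2\setminus\{q\}$ with $\R^2$ by any homeomorphism. Since $P\setminus\{q\}$ is a neighborhood of $p$ in $X$, Theorem~\ref{thm:wang} gives an open ball $W\subset P\setminus\{q\}$ of $X$, centered at $p$, whose loops are contractible in $P\setminus\{q\}$. Consequently,
\begin{equation}\label{eq:fill}
\text{if a loop in $W$ has nonzero winding number about $y\in\R^2$, then $y\in P$.}
\end{equation}

\medskip
\noindent{\bf Case 1:} $p$ is not on the boundary of any hole.

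We claim that $P$ is a neighborhood of $p$ in $S^2$. If not, every neighborhood of $p$ meets infinitely many holes. By Theorem~\ref{thm:holes}, there are then holes $H_n$ whose closures converge to $\{p\}$. Fix any $q\ne p$. For large $n$, the hole $H_n$ is a bounded Jordan domain in $\R^2$ and $\partial H_n\subset W$. The loop $\partial H_n$ has winding number $\pm1$ about the points of $H_n$, which contradicts \eqref{eq:fill}. Hence $p$ has a neighborhood in $X$ homeomorphic to an open disk.

\medskip
\noindent{\bf Case 2:} $p\in\partial H$ for some hole $H$.

Take $q\in\partial H\setminus\{p\}$. By the Schoenflies theorem, we can choose the identification with $\R^2$ so that $p$ is the origin and $H$ is the open lower half-plane. Then $P\setminus\{q\}$ lies in the closed upper half-plane $\R^2_+$ and contains its boundary line.

Choose $\eps>0$ with $I=[-\eps,\eps]\times\{0\}\subset W$. The open set $W\setminus\{p\}$ is connected by Lemma~\ref{lem:nocut}, hence path-connected, so it contains a path $c$ joining the two ends of $I$. Let $Q\subset\R^2$ be an open disk centered at the origin and disjoint from $c$. The loop formed by $I$ and $c$ lies in $\R^2_+$, so its winding number about the points of the open lower half of $Q$ is $0$. It passes through $Q$ exactly once, along the horizontal diameter. Its winding number about the points of the open upper half is therefore $\pm1$. By \eqref{eq:fill}, $P\cap Q=\R^2_+\cap Q$. Hence $p$ has a neighborhood in $X$ homeomorphic to a half-disk.

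\medskip
Thus every point of the separable metric space $X$ has a neighborhood homeomorphic to an open subset of $\R^2_+$. This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{HNW25}

\bibitem[BD26]{BD26} E.~Bru\`e and Q.~Deng, \emph{Topology of two-dimensional collapsed spaces with lower Ricci bounds}, arXiv:2606.19189 (2026).

\bibitem[BS20]{BS20} E.~Bru\`e and D.~Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. \textbf{73} (2020), 1141--1204.

\bibitem[CC97]{CC97} J.~Cheeger and T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below.~I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem[C24]{C24} L.~Chen, \emph{2-regular points in Ricci limit spaces}, arXiv:2406.08306 (2024).

\bibitem[C34]{C34} S.~Claytor, \emph{Topological immersion of Peanian continua in a spherical surface}, Ann. of Math. (2) \textbf{35} (1934), 809--835.

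\bibitem[CN12]{CN12} T.~H. Colding and A.~Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. (2) \textbf{176} (2012), 1173--1229.

\bibitem[D25]{D25} Q.~Deng, \emph{H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to non-branching}, Geom. Topol. \textbf{29} (2025); arXiv:2009.07956.

\bibitem[H34]{H34} H.~Hanani (Ch.~Chojnacki), \emph{\"Uber wesentlich unpl\"attbare Kurven im dreidimensionalen Raume}, Fund. Math. \textbf{23} (1934), 135--142.

\bibitem[HNW25]{HNW25} E.~Hupp, A.~Naber and K.-H. Wang, \emph{Lower Ricci curvature and nonexistence of manifold structure}, Geom. Topol. \textbf{29} (2025); arXiv:2308.03909.

\bibitem[KL16]{KL16} Y.~Kitabeppu and S.~Lakzian, \emph{Characterization of low dimensional $\RCD^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces \textbf{4} (2016), 187--215.

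\bibitem[K68]{K68} K.~Kuratowski, \emph{Topology}, Vol.~II, Academic Press, New York, 1968.

\bibitem[LS23]{LS23} A.~Lytchak and S.~Stadler, \emph{Ricci curvature in dimension 2}, J. Eur. Math. Soc. \textbf{25} (2023), 845--867.

\bibitem[MN19]{MN19} A.~Mondino and A.~Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. \textbf{21} (2019), 1809--1854.

\bibitem[N20]{N20} A.~Naber, \emph{Conjectures and open questions on the structure and regularity of spaces with lower Ricci curvature bounds}, SIGMA \textbf{16} (2020), Paper No.~104.

\bibitem[O07]{O07} S.~Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. \textbf{82} (2007), 805--828.

\bibitem[PW22]{PW22} J.~Pan and G.~Wei, \emph{Examples of Ricci limit spaces with non-integer Hausdorff dimension}, Geom. Funct. Anal. \textbf{32} (2022), 676--685.

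\bibitem[S06]{S06} K.-T. Sturm, \emph{On the geometry of metric measure spaces.~II}, Acta Math. \textbf{196} (2006), 133--177.

\bibitem[T90]{T90} C.~Thomassen, \emph{A link between the Jordan curve theorem and the Kuratowski planarity criterion}, Amer. Math. Monthly \textbf{97} (1990), 216--218.

\bibitem[T04]{T04} C.~Thomassen, \emph{The locally connected compact metric spaces embeddable in the plane}, Combinatorica \textbf{24} (2004), 699--718.

\bibitem[T70]{T70} W.~T. Tutte, \emph{Toward a theory of crossing numbers}, J. Combin. Theory \textbf{8} (1970), 45--53.

\bibitem[vK33]{vK33} E.~R. van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 72--78.

\bibitem[W24]{W24} J.~Wang, \emph{$\RCD^*(K,N)$ spaces are semi-locally simply connected}, J. Reine Angew. Math. \textbf{806} (2024), 1--7; arXiv:2211.07087.

\bibitem[Z24]{Z24} S.~Zhou, \emph{Examples of Ricci limit spaces with infinite holes}, arXiv:2404.00619 (2024).

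\end{thebibliography}

\end{document}
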